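\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[The Strong Lefschetz Property of linear spaces]{The characteristics in which a finite linear space fails the Strong Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the inverse system algebra of a finite linear space with $m$ points on each line and $r$ lines through each point. Cook, Migliore, Nagel and Zanello proved that $A$ fails the Strong Lefschetz Property in characteristics $2\le p\le m$ and has it when $p>r$. A classical rank bound confines the failures in between to the divisors of $r-1$. We prove that there is no other restriction when $m\ge4$ and the number of points is admissible and large: every set of primes $p>m$ dividing $r-1$ is the exact set of these failures for some linear space. We also disprove a conjecture on linear spaces with lines of different sizes.
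\end{abstract}

\maketitle

\section{Introduction}

This paper determines in which characteristics the algebra of a large equipointed linear space can fail the Strong Lefschetz Property. We start with the objects involved, following Cook, Migliore, Nagel and Zanello \cite{CMNZ}.

\begin{defn}
A \emph{linear space} $(P,L)$ consists of a set $P$ of $d$ points and a family $L$ of subsets of size at least two, called lines, such that each pair of points is contained in a unique line. We always assume $\#L\ge2$. The space is \emph{equipointed} if all lines have the same size $m$. Each point is then on $r=\frac{d-1}{m-1}$ lines, and $d$ is \emph{admissible}: $d>m$, and both $r$ and $dr/m$ are integers.
\end{defn}

\begin{defn}
Let $K$ be an infinite field. The \emph{inverse system algebra} $A$ of $(P,L)$ is the quotient of $K[x\colon x\in P]$ by the squares of the variables and the products of three noncollinear points. It has the \emph{Strong Lefschetz Property} (SLP) if, for a general linear form $\ell$, all maps $\times\ell^{j-i}\colon A_i\to A_j$ have maximal rank.
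\end{defn}

For equipointed spaces with $m\ge3$, the main theorem of \cite{CMNZ}, Theorem 4.8, says that the SLP fails in characteristic $p$ if $2\le p\le m$, and holds if $p=0$ or $p>r$. Remark 4.9 there leaves open whether $p>m$ is enough.

This is a question about the $p$-rank of the incidence matrix, and design theory supplies two restrictions. By Hamada \cite{Ha}, a prime $p>m$ can lower the rank only if $p\mid r-1$. By Doyen, Hubaut and Vandensavel \cite{DHV}, it never does so if $m=3$. In the other direction, examples come from the additive designs of Caggegi, Falcone and Pavone \cite{CFP}. The known additive Steiner systems are listed in \cite[Theorem 1.1]{BGMNW}. One of them, with $(d,m,p)=(124,4,5)$, implicitly answers the question in the negative, while the infinite families in that list have $p\le m$. We know of no earlier general existence result for $p>m$.

Our main result (Theorem \ref{main}) is a full converse to Hamada's restriction. \emph{If $m\ge4$ and $d\ge d_0(m)$ is admissible, then for every set $\Sigma$ of primes $p>m$ dividing $r-1$ there is an equipointed linear space with parameters $d,m$ that fails the SLP exactly in the characteristics $2\le p\le m$ and $p\in\Sigma$.} The threshold $d_0(m)$ does not depend on the primes. In particular, the extreme case $p=r-1$ occurs.

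The proof labels the points by $\ZZ/N$, where $N\mid r-1$, and builds a linear space whose lines have sum zero. Only a fraction $1/N$ of all $m$-sets can be used, and $N$ may have the same order as $d$, so the existence theorems for dense designs do not apply. We use the absorption scheme of Delcourt and Postle \cite{DP}, in the form given by Keevash \cite{Ke}, where an integral absorber is built first. Regularity boosting comes from \cite{GKLO}, and the idea of combining anti-edges, boosters and hinges from \cite{DKP}. What is new is the arithmetic needed to run this scheme with zero-sum sets.

Section \ref{sec:lattice} describes the divisibility conditions, one of which is a congruence modulo $N^2$, and splits sparse divisible graphs into small pieces. Section \ref{sec:absorber} builds the absorber, and Section \ref{sec:existence} the linear spaces. Section \ref{sec:lefschetz} returns to the SLP. It also contains an explicit example on $25$ points and a disproof of \cite[Conjecture 4.11]{CMNZ}.

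\section{The lattice associated to a labeled set}\label{sec:lattice}

In Sections \ref{sec:lattice}--\ref{sec:existence} we fix $m\ge4$, a large admissible $d$, and a divisor $N$ of $r-1$ coprime to $m!$. A constant $\eps=\eps(m)>0$ will be chosen at the end. Implied constants depend only on $m$, never on $N$. The symbol $\tO$ hides powers of $\log d$, and \emph{small} means of size $\tO(1)$.

Write $d-m=(m-1)(r-1)=uN$, so that $u\ge m-1$. Let
\[
P=\{x_a\colon a\in\ZZ/uN\}\sqcup P_\infty,\qquad \#P_\infty=m,
\]
and define $f\colon P\to\ZZ/N$ by $f(x_a)=a\bmod N$ and $f(P_\infty)=0$. Each fiber of $f$ has $u$ or $u+m$ points. A \emph{block} is an $m$-subset of $P$ on which $f$ sums to zero. The \emph{sum} of a pair $xy$ is $f(x)+f(y)$.

We treat points as indeterminates, subsets as linear forms, and signed multigraphs with loops as integral quadratic forms. For a form $v$, let $|v|$ be the sum of its coefficients and $\|v\|$ the sum of their absolute values. We call $v$ small if $\|v\|$ is small. Extend $f$ linearly, and put
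\[
U=\{v\in\ZZ^P\colon m\text{ divides }|v|,\ f(v)=0\},\qquad U_0=\{v\in U\colon |v|=0\}.
\]
For $v=\sum v_xx$, let $\binom v2=\frac12(v^2-\sum v_xx^2)$. If $v$ is a set, this is the complete graph on it.

The case $m=4$ needs an extra symmetry. In that case, fix an involution $\iota$ of $P$ with $f\circ\iota=-f$ and with at most one fixed point, and put $J^*=J+\iota J$. If $m\ge5$, let $\iota$ be the identity and $J^*=J$. The words \emph{invariant} and \emph{orbit} refer to $\iota$.

\subsection{Divisible forms}

For a quadratic form $J$, let $\deg_xJ=|\partial J/\partial x|$. The \emph{charge} of $J$ at $x$ is
\[
\bigl(\deg_xJ,\ (m-1)f(\partial J/\partial x)+f(x)\deg_xJ\bigr)\in\ZZ/(m-1)\times\ZZ/N.
\]
Let $\Gamma(J)$ be the Hessian matrix of $J$ plus the diagonal matrix with entries $\deg_xJ/(m-1)$. All charges vanish if and only if the columns of $\Gamma(J)$ lie in $U$.

\begin{defn}
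The form $J$ is \emph{divisible} if all its charges vanish, $\binom m2$ divides $|J|$, and $\tilde f^{\,T}\Gamma(J)\tilde f\equiv0\pmod{N^2}$, where $\tilde f\in\ZZ^P$ lifts $f$. We write $J\equiv J'$ if $J-J'$ is divisible.
\end{defn}

The last condition is independent of the lift, because $\Gamma(J)\tilde f\equiv0\pmod N$. The divisible forms are an invariant subgroup.

\begin{lem}\label{basic}
The following forms are divisible: $\binom v2$ for $v\in U$ with $|v|=m$; the product $\kappa\kappa'$ for $\kappa,\kappa'\in U_0$; and $\binom P2$.
\end{lem}

\begin{proof}
The matrices $\Gamma$ are $vv^T$, $\kappa\kappa'^T+\kappa'\kappa^T$ and $\mathbf 1\mathbf 1^T+(r-1)I$, respectively. This settles the first two cases. For the third, use that $d$ is admissible and that $N$ divides $r-1$, $\sum\tilde f(x)$ and $\sum\tilde f(x)^2$. The two sums are divisible by $N$ because $\gcd(N,6)=1$.
\end{proof}

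Order each fiber of $f$ cyclically, and let $x',x''$ be the two successors of $x$. Let $\rho J$ be obtained from $J$ by replacing each $x^2$ by $x^2-(x-x')(x-x'')$. Then $\rho J$ has no loops, and $\rho J\equiv J$.

Let $2^k\le N<2^{k+1}$. A \emph{hub} is a set $W_a=\{x_a\}\cup\{x_{a+2^j}\colon0\le j\le k\}$. For a given hub, put $w=x_a$ and $\delta_j=x_{a+2^j}-w$. If $0\le t\le N$ has binary digits $t_j$, put $\beta(t)=\sum t_j\delta_j$. For a residue modulo $N$ we use its representative in $[0,N)$. Finally, let $\pi x=w+\beta(f(x)-f(w))$, so that $x-\pi x\in U_0$.

\begin{lem}\label{hub}
Let $S$ be a small set containing a hub $W$.
\begin{enumerate}
\item Every quadratic form on $S$ is congruent to a form on $S$ of norm at most $(\#S\log d)^{O(1)}$.
\item A small divisible form on $S$ with all degrees zero is a signed sum of a small number of products $\kappa\kappa'$, where $\kappa,\kappa'\in U_0\cap\ZZ^S$ are small.
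\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal B$ consist of the forms $x-\pi x$ for $x\in S\setminus W$, the forms $2\delta_j-\delta_{j+1}$ for $j<k$, and $\beta(N)$. We compute the coordinates of $v\in\RR^S$ with $|v|=0$. Subtracting $\sum_{x\notin W}v_x(x-\pi x)$ leaves some $\sum a_j\delta_j$. Subtracting $(\sum a_j2^j/N)\beta(N)$ leaves $\sum a'_j\delta_j$ with $\sum a'_j2^j=0$. This equals $\sum c_j(2\delta_j-\delta_{j+1})$, where
\[
c_j=\sum_{i\le j}2^{i-j-1}a'_i=-\sum_{i>j}2^{i-j-1}a'_i.
\]
So the coordinates are $\tO(\|v\|)$, and they are integers if $v\in U_0$. In particular, $\mathcal B$ is a basis of $U_0\cap\ZZ^S$.

(i) The products $bb'$ with $b,b'\in\mathcal B$ span the real forms with all degrees zero. Let $v_0=mw+\beta(-mf(w))$. For $v\in\{v_0\}\cup(v_0+\mathcal B)$, the degree vectors $(m-1)v$ of the forms $\binom v2$ span $\RR^S$. Hence the space of real quadratic forms on $S$ has a basis of divisible forms of norm $(\log d)^{O(1)}$. Expand the given form in this basis and subtract the integer parts.

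(ii) Let $\Gamma$ be the matrix of the form $J$. Choose a basis $e_1,e_2,\dots$ of $\{v\in\ZZ^S\colon|v|=0\}$ such that $Ne_1,e_2,\dots$ is a basis of $U_0\cap\ZZ^S$. Then $f(e_1)$ is a unit. Since $\Gamma\mathbf1=0$, we have $\Gamma=\sum g_{ij}e_ie_j^T$ with integers $g_{ij}=g_{ji}$. The vanishing of the charges gives $N\mid g_{1j}$ for all $j$, and the congruence modulo $N^2$ then gives $N^2\mid g_{11}$.

Therefore $\Gamma=\sum c_{bb'}bb'^T$, summed over $b,b'\in\mathcal B$, for a symmetric integer matrix $(c_{bb'})$. Its entries are small by the bound on coordinates. The diagonal of $\Gamma$ is even, so $\sum c_{bb}b\equiv0\pmod2$. As $N$ is odd, $\mathcal B$ is independent modulo $2$, and every $c_{bb}$ is even. Thus $J=\frac12\sum c_{bb'}bb'$ has the required shape.
\end{proof}

\begin{lem}\label{move}
Let $S'\subset S$ be small sets, where $S'$ contains a hub. Assign a hub $W(x)\subset S'$ to each $x\in S\setminus S'$. Then every quadratic form $J$ on $S$ is congruent to a form
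\[
\sum_{x\in S\setminus S'}xv_x+J'
\]
of norm at most $(\#S\log d)^{O(1)}$, where $J'$ is supported on $S'$, $v_x$ is a linear form on $W(x)$, and $v_x=0$ if $J$ has charge zero at $x$.
\end{lem}

\begin{proof}
Using the hub $W(x)$, choose $v_x=aw+\beta(t)$ with $0\le a<m-1$ and $0\le t<N$ so that $xv_x$ and $J$ have the same charge at $x$. After subtracting these terms, we may assume that all charges outside $S'$ vanish.

We now remove the points $x\in S\setminus S'$ one at a time. Subtract a multiple of $(x-\pi x)^2$ to remove $x^2$. The remaining terms involving $x$ are $xv$, where $|v|=(m-1)z$ and $f(v)=-zf(x)$ for some integer $z$. Choose $v_0$ on $W(x)$ with $|v_0|=m-1$ and $f(v_0)=-f(x)$, and subtract the divisible form
\[
z\binom{x+v_0}2+(x-\pi x)(v-zv_0).
\]
This removes $x$, changes no charge, and brings back no removed point. Finally, apply Lemma \ref{hub}(i) to $S'$.
\end{proof}

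\subsection{Splitting into small pieces}

\begin{defn}
A multigraph has \emph{load} at most $\Delta$ if all its degrees are at most $\Delta$ and, when $m=4$, at most $u\Delta$ of its edges have sum $\pm c$ for each $c\in\ZZ/N$. The load of a family of sets is the load of the sum of the complete graphs on them.
\end{defn}

We will use that, in a multigraph of load $\Delta$, only $O(u\Delta)$ edges meet a point $x$ with $2f(x)=\pm c$.

\begin{prop}\label{split}
Let $Y$ be a loopless multigraph of load $\Delta=\tO(d^{1-3\eps})$. There is a family of small loopless divisible forms $J_i$, supported on small sets $S_i$ that each contain a hub, such that:
\begin{enumerate}
\item the family $(S_i)$ has load $\tO(d^{1-\eps})$;
\item every divisible form $J=\sum_{e\in Y}\epsilon_ee$ with $\epsilon_e\in\{0,\pm1\}$ is a combination of the $J_i$ with coefficients $0,\pm1$.
\end{enumerate}
\end{prop}

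\begin{proof}
Let $h=\lceil d^\eps\rceil$ and $t=\lfloor(uN-1)/h\rfloor$. Put $V_i=W_{ih}$ and $P_i=\bigcup_{j\ge i}V_j$ for $0\le i\le t$. Assign the hub $W(x_a)=V_{\lfloor a/h\rfloor}$ to $x_a$ for $0\le a<uN$, and assign $V_0$ to the points of $P_\infty$. Given $J$, we keep a running form $F$, initially zero. The terms of $F$ involving only points of $S$ are denoted by $F|_S$.

First, for each edge $e=xy$ of $Y$ in turn, let $S=\{x,y\}\cup W(x)\cup W(y)$. Add $\epsilon_ee$ to $F$, and replace $F|_S$ by the output of Lemma \ref{move} with $S'=S\cap P_0$. After each step, a point $x\notin P_0$ is adjacent only to points of $W(x)$. When its last edge is processed, its charge is that of $J$, which is zero, so $x$ disappears. At the end, $F\equiv J$ is supported on $P_0$.

Second, for $i=0,\dots,t-1$ and, within each $i$, for $j=i+1,\dots,t$, let $S=V_i\cup V_{i+1}\cup V_j$. Replace $F|_S$ by the output of Lemma \ref{move} with $S'=S\cap P_{i+1}$ and with all assigned hubs equal to $V_{i+1}$. After step $(i,j)$, a point of $P_i\setminus P_{i+1}$ has no neighbor in $V_i\cup\dots\cup V_j$ outside $V_{i+1}$. At step $(i,t)$ all its edges therefore lie in $S$, its charge is zero, and it disappears. We finish with a divisible form on the last set $S=V_t$.

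The bound in Lemma \ref{move} does not depend on the input, so all coefficients of $F$ stay below one fixed small bound. Hence $J=\sum_SJ_S$, where each $J_S$ is a divisible form on $S$ with norm below a fixed small $T$. The family of sets $S$ does not depend on $J$.

We estimate its load. Each point lies in $O(\log d)$ hubs, and each hub is assigned to $O(h)$ points. So the degrees are $\tO(h\Delta+t)$. The differences $f(z)-f(x)$ with $z\in W(x)$ lie in a fixed set of size $\tO(h)$. Thus, in the first phase, the sum of a pair in $S$ differs from $2f(x)$, $f(x)+f(y)$ or $2f(y)$ by one of $\tO(h^2)$ fixed residues. In the second phase, prescribing the sum of a pair in $S$ leaves $\tO(1)$ possibilities for one of $ih$, $jh$, $(i+j)h$ modulo $N$, and hence $\tO(ut)$ possibilities for $(i,j)$. The load is therefore $\tO(h^2\Delta+t)=\tO(d^{1-\eps})$.

It remains to remove the dependence of $J_S$ on $J$. Among the divisible forms on $S$ of norm at most $T$, choose a maximal set whose subset sums are distinct. Its size $s$ satisfies $2^s\le(2sT+1)^{(\#S)^2}$, so $s$ is small. By maximality, $J_S$ is a combination of its members with coefficients $0,\pm1$. Apply $\rho$ to all the chosen forms, and enlarge each $S$ by the successors of its points. This keeps the bound on the load, and $\rho J=J$.
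\end{proof}

\section{The absorber associated to a sparse graph}\label{sec:absorber}

A \emph{fresh point} with \emph{label} $\lambda$ is a uniformly random point of $f^{-1}(\lambda)$. Given their labels, fresh points are independent. A label will be a constant plus a linear form in independent uniform parameters from $\ZZ/N$.

Since $N$ is odd, a form having a coefficient $\pm1$ or $\pm2$ is uniformly distributed, and two nonproportional forms with coefficients $0,\pm1$ are jointly uniform. A fresh point with a uniform label equals a given point with probability $O(1/d)$. Two fresh points whose labels have a uniform difference coincide with probability $O(1/d)$.

\subsection{Signed decompositions}

Consider a small graph whose vertices are random points. We call it \emph{spread over} a set $S$ if two conditions hold. Each vertex either lies in $S\cup\iota S$ or equals any given point with probability $O(1/d)$. If $m=4$, the sum of each edge either is uniform or equals $\pm(f(x)+f(y))$ for some $x,y\in S$.

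\begin{lem}\label{spread}
Let $\mathcal S$ be a family of small sets of load at most $\Delta\ge1$, each with at least two points. For each $S\in\mathcal S$, take a random graph spread over $S$ and an event of probability at least $1/2$. Then there are outcomes in these events with total load $\tO(\Delta)$.
\end{lem}

\begin{proof}
Choose the outcomes independently, conditioned on the events. Since $\#\mathcal S\le d\Delta$, each degree has expectation $\tO(\Delta)$. If $m=4$, the number of edges with a given sum has expectation $\tO(u\Delta)$. Each $S$ makes a small contribution, so Chernoff's inequality and a union bound apply.
\end{proof}

A \emph{generic form at} $x$ is $x+g-a-b\in U_0$, where $g,a,b$ are fresh, $f(g)$ and $f(a)$ are independent and uniform, and $f(b)=f(x)+f(g)-f(a)$. Every $\kappa=\sum_{i=1}^s(y_i-z_i)\in U_0$ is a signed sum of generic forms at its points:
\begin{equation}\label{chain}
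\kappa=\sum_{i=1}^s\bigl[(y_i+g_{i-1}-a_i-b_i)-(z_i+g_i-a_i-b_i)\bigr].
\end{equation}
Here $g_s=g_0$, the labels of $g_0,a_1,\dots,a_s$ are independent and uniform, $f(g_i)=f(g_{i-1})+f(y_i)-f(z_i)$, and the labels of the $b_i$ are forced.

\begin{lem}\label{linear}
Let $z\in U$ be small and supported on a small set $S$. Then $z$ is a signed sum of a small number of $m$-tuples, made of points of $S$ and fresh points, which are all blocks with probability $1-o(1)$. The complete graph on $S$ and these fresh points is spread over $S$.
\end{lem}

\begin{proof}
Let $Q_0$ be a fresh $m$-tuple whose labels are uniform subject to having sum zero. Apply \eqref{chain} to $z-(|z|/m)Q_0$. Write each generic form as
\[
x+g-a-b=(x+g+T)-(a+b+T),
\]
where $T$ is a new fresh $(m-2)$-tuple whose labels are uniform subject to having sum $-f(x)-f(g)$.

The labels in $Q_0$ have uniform pairwise sums and differences. Now condition on $Q_0$. The linear parts of the other labels have the shapes $\gamma$, $\alpha$, $\gamma-\alpha$, $\tau_j$ and $-\gamma-\sum\tau_j$, where $\gamma=f(g_0)$. None is zero, no two are opposite, and those in a common tuple are distinct. Both assertions follow.
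\end{proof}

\begin{prop}\label{local}
Let $J_i$ be small loopless divisible forms on small sets $S_i$ that each contain a hub. Suppose that $(S_i)$ has load at most $\Delta\ge1$. Then each $J_i^*$ is a signed sum of complete graphs on blocks, and the multiset of all the blocks used can be taken to have load $\tO(\Delta)$.
\end{prop}

\begin{proof}
We describe the construction for one form $J$ on $S$. The vector $z=\Gamma(J)\mathbf1/m$ has entries $\deg_xJ/(m-1)$. It lies in $U$, because $m$ is a unit modulo $N$ and $\binom m2$ divides $|J|$. Write $z=\sum\pm Q$ by Lemma \ref{linear}, subtract $\sum\pm\binom Q2$ from $J$, and add the fresh points to $S$. By Lemma \ref{spread}, this can be done for all $i$ while keeping the load $\tO(\Delta)$. So we may assume that all degrees of $J$ are zero. Lemma \ref{hub}(ii) then gives $J=\sum\pm\kappa\kappa'$.

For each $x\in S$, take independent generic forms $\mu_x$ and $\nu_x$ at $x$. In each product, $\kappa-\sum\kappa_x\mu_x$ involves only fresh points, which we treat as separate symbols. Expand it by \eqref{chain} with new parameters. Do the same with $\kappa'-\sum\kappa'_x\nu_x$. This writes $J$ as a signed sum of a small number of products $\mu\nu$ of independent generic forms.

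The total coefficient of $\mu_x\nu_x$ is the coefficient of $x^2$ in $J$, which is zero. In every other product, a point of $\mu$ and a point of $\nu$ either are distinct points of $S$ or have labels with uniform sum and difference.

Write $\mu=\sum(-1)^{i+j}a_{ij}$ and $\nu=\sum(-1)^{k+l}c_{kl}$, with indices in $\{0,1\}$. The residues
\[
\sigma=f(a_{00})+f(a_{11})=f(a_{01})+f(a_{10}),\qquad\sigma'=f(c_{00})+f(c_{11})=f(c_{01})+f(c_{10})
\]
are independent and uniform. For any $T$ we have the identity
\begin{equation}\label{four}
\mu\nu=\sum_{j,l\in\{0,1\}}(-1)^{j+l}\binom{a_{0j}+a_{1,1-j}+c_{0l}+c_{1,1-l}+T}2.
\end{equation}
If $m\ge5$, let $T$ be a fresh $(m-4)$-tuple whose labels are uniform subject to having sum $-\sigma-\sigma'$. All four tuples in \eqref{four} then have sum zero.

If $m=4$, take fresh points $\hat c_{kl}$ with labels $-\sigma-f(c_{kl})$, and let $\hat\nu=\sum(-1)^{k+l}\hat c_{kl}$. The form $\mu(\nu+\hat\nu)$ is a signed sum of the two products $\mu(c_{0l}+\hat c_{0l}-c_{1l}-\hat c_{1l})$. By \eqref{four} with $T=0$, each is a signed sum of four complete graphs on zero-sum tuples. Next,
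\[
f(a_{ij})+f(\hat c_{kl})=f(\iota a_{1-i,1-j})+f(\iota c_{kl})
\]
is an affine function of $i,j,k,l$, so it can be written as $-\lambda_{ik}-\lambda'_{jl}$. Take fresh points $s_{ik}$ and $t_{jl}$ with labels $\lambda_{ik}+\tau$ and $\lambda'_{jl}-\tau$, where $\tau$ is a new parameter. Then
\[
\mu\hat\nu-\iota(\mu\nu)=\sum_{i,j,k,l}(-1)^{i+j+k+l}\left[\binom{a_{ij}+\hat c_{kl}+s_{ik}+t_{jl}}2-\binom{\iota a_{1-i,1-j}+\iota c_{kl}+s_{ik}+t_{jl}}2\right].
\]
Indeed, the edges $s_{ik}t_{jl}$ cancel inside each bracket, and every other edge at $s_{ik}$ or $t_{jl}$ is independent of one index. Subtracting this from $\mu(\nu+\hat\nu)$ expresses $(\mu\nu)^*$ by zero-sum tuples.

In all cases the fresh labels are uniform. Two entries of a tuple either are distinct fixed points or have labels with uniform difference. So all the tuples are blocks with probability $1-o(1)$. For $m=4$, the sum of each edge involves $\tau$, or is $\pm\sigma$, or is $\pm(f(a_{ij})+f(c_{kl}))$ for some indices. Hence the tuples are spread over $S$, and Lemma \ref{spread} finishes the proof.
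\end{proof}

A graph is \emph{proper} if it has no edge of the form $x\,\iota(x)$. A graph $H$ is \emph{good} if it is invariant and divisible and, when $m=4$, its number of edges is divisible by $4$.

\begin{cor}\label{integral}
Let $X$ be an invariant proper graph of load $O(d^{1-3\eps})$. There is a multiset $\mathcal Q$ of blocks, of load $\tO(d^{1-\eps})$, such that every good $H\subset X$ equals $\sum_{Q\in\mathcal Q}\epsilon_Q\binom Q2$ for some $\epsilon_Q\in\{0,\pm1\}$.
\end{cor}

\begin{proof}
If $m\ge5$, combine Propositions \ref{split} and \ref{local}. Let $m=4$, and write $X=X_0\sqcup\iota X_0$. Put $k=(3N^2-1)/2$. For $e=xy\in X_0$, Lemma \ref{hub}(i) gives a small form congruent to $ke$ on $\{x,y\}\cup W_a$, where $x=x_a$, or $a=0$ if $x\in P_\infty$. Let $Y_e$ be its image under $\rho$. The multigraph $Y$ of all terms of all the forms $e$, $Y_e$ and $\iota Y_e$ has load $\tO(d^{1-3\eps})$, by the count used in the first phase of Proposition \ref{split}.

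Given $H$, let $H_0=H\cap X_0$ and $J=\sum_{e\in H_0}(e+Y_e-\iota Y_e)$. Then $J^*=H$, and
\[
J\equiv(k+1)H_0-k\,\iota H_0=3N^2H_0-kH.
\]
Since $|H_0|$ is even, $3N^2H_0$ is divisible. Hence so is $J$, and the two propositions apply to $Y$.
\end{proof}

\subsection{True decompositions}

A \emph{template} is a graph of bounded size whose vertices are given points, called \emph{roots}, and fresh points. It comes with a \emph{root graph} on the roots, without isolated vertices. Edges with a fresh endpoint are \emph{new}. The linear parts of the labels must be nonzero, have coefficients $0,\pm1$, and satisfy two conditions.
\begin{enumerate}
\item[(T1)] At most three fresh points have the same linear part up to sign.
\item[(T2)] Adjacent fresh points have nonproportional linear parts. As an exception when $m=4$, they may have opposite linear parts, if the sum of their labels is, up to sign, the sum of an edge of the root graph.
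\end{enumerate}
An outcome is \emph{valid} if the fresh points lie in distinct orbits that contain no root and, when $m=4$, have size two. The new edges of a valid outcome form a proper graph and lie in distinct orbits.

An outcome is valid with probability bounded below by a positive constant. Indeed, every fiber of $f$ meets at least three orbits of the allowed size, which handles each group in (T1), and all other coincidences have probability $O(1/d)$. By (T2), a given graph of load $\Delta$ contains a new edge with probability $O(\Delta/d)$. In the exceptional case this holds because the edge has a fixed sum and equals any given pair with probability $O(1/(ud))$.

\begin{lem}\label{greedy}
Let $0<\theta\le1$ and $1\le\Delta\le\theta^2d/\log d$. Let $Y$ and $Z$ be invariant graphs, where $Z$ has load at most $\Delta$. Consider templates whose root graphs have total load at most $\Delta$. Suppose that each of them, with probability at least $\theta$, has a valid outcome with all new edges in $Y$. Then there are valid outcomes whose new edges all lie in $Y\setminus Z$, lie in distinct orbits, and have total load $O(\Delta/\theta)$.
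\end{lem}

\begin{proof}
Treat the templates in turn. Let $Z'$ consist of $Z$ and the orbits of the new edges chosen so far. It has $O(d\Delta)$ edges. For a large constant $C$, call a point \emph{full} if its degree in $Z'$ exceeds $C\Delta/\theta$. If $m=4$, call a residue $c$ full if more than $uC\Delta/\theta$ edges of $Z'$ have sum $\pm c$. The proportion of full points and of full residues is $O(\theta/C)$.

We require that no fresh point be full, that no new edge with a uniform sum have a full sum, and that no new edge lie in $Z'$. A full point then gains edges only as a root or the image of a root, and a full residue only through the exception in (T2). So $Z'$ keeps load at most $C\Delta/\theta+O(\Delta)$. Our requirements fail with probability $O(\theta/C+C\Delta/(\theta d))<\theta$, and thus a suitable outcome exists at every step.
\end{proof}

We use four templates.

\emph{A block on an edge.} The root graph is an edge $xy$. Add $m-2$ fresh points whose labels are uniform subject to having sum $-f(x)-f(y)$, and take the complete graph.

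\emph{A grid on a block $Q$.} Take an $m\times m$ array with first row $Q$ and all other entries fresh. The labels are uniform subject to all row and column sums being zero. Take the complete graphs on the rows and columns. Parametrize by an $(m-2)\times(m-1)$ subarray; the linear parts then have distinct supports. The columns and the other rows are edge-disjoint blocks whose span contains $Q$.

\emph{A cube on a block $Q=\{q_1,\dots,q_m\}$.} For each pair $e\subset[m]$, let $h_e$ be a uniform zero-sum vector in $(\ZZ/N)^m$ that vanishes on $e$. The vertices are the symbols $(i,I)$, where $i\in[m]$ and $I$ is a set of pairs avoiding $i$. The label of $(i,I)$ is $f(q_i)+\sum_{e\in I}h_e(i)$, and $(i,\emptyset)$ is the root $q_i$. For any set $I$ of pairs,
\[
Q_I=\{(i,\{e\in I\colon i\notin e\})\colon i\in[m]\}
\]
has sum zero. Let $\Omega$ be the union of the complete graphs on the $Q_I$. The edge of $Q_I$ in position $ij$ determines, and is determined by, $I\setminus\{ij\}$. So the $Q_I$ with $\#I$ even decompose $\Omega$, and so do those with $\#I$ odd. Also, $Q_{\{e\}}$ meets $Q=Q_\emptyset$ in exactly two points.

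\emph{A hinge on two blocks $Q,Q'$ with exactly two common points.} Put the common points in the positions $e_0$. Take the cube on $Q$, but with $h_{e_0}$ equal to the fixed difference of the label vectors and with $Q_{\{e_0\}}=Q'$ consisting of roots. The only edges between roots are those of $Q$ and $Q'$. Let $g$ be the common edge. By the two decompositions of $\Omega$, the new edges together with $\binom Q2-g$ decompose into blocks, and so do the new edges together with $\binom{Q'}2-g$.

We check (T1) and (T2) for cubes and hinges. The linear parts of $(i,I)$ and $(j,I')$ are proportional only if $I$ and $I'$ agree apart from $e_0$, and either $i=j$, or $m=4$ and the only random pair in $I$ is the complement of $\{i,j\}$. In the latter case the parts are opposite, and if the vertices are adjacent, their sum is that of an edge of $Q$ or $Q'$. Also, $e_0$ then contains $i$ or $j$, so at most three vertices share this linear part up to sign.

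We also need a lemma of Montgomery \cite[Lemma 10.7]{Mo}. For every $n\ge1$ there is a bipartite graph, with degrees bounded by an absolute constant, that has classes $C$ and $D\sqcup D'$ of sizes $\#C=3n$ and $\#D=\#D'=2n$, and has the following property. For every $n$-subset $D''\subset D$, there is a perfect matching between $C$ and $D''\cup D'$. (The lemma is stated for large $n$; for bounded $n$, take a complete bipartite graph.)

\begin{prop}\label{absorber}
Let $X$ be as in Corollary \ref{integral}, and let $Z\supset X$ be an invariant graph of load $\tO(d^{1-\eps})$. There is a proper graph $B$ of load $\tO(d^{1-\eps})$, disjoint from $Z$ and with edges in distinct orbits, such that $B\cup H$ decomposes into blocks for every good $H\subset X$.
\end{prop}

\begin{proof}
We first build a multigraph with distinguishable edges, together with a family $\mathcal F$ of copies of blocks in it. Put two copies of each member of $\mathcal Q$ into $\mathcal F$, each with its own edges. A pair $e$ lying in $n\ge1$ members of $\mathcal Q$ now has a set $D_e$ of $2n$ copies. Add a set $D'_e$ of $2n$ further copies. Also add a set $C_e$ of $3n$ graphs $\binom Q2-e$, each with its own edges, where the blocks $Q\supset e$ are chosen by Lemma \ref{greedy}. Place Montgomery's graph on $C_e$ and $D_e\sqcup D'_e$. Each of its edges joins some $\binom Q2-e$ to a copy of $e$; put the resulting copy of $Q$ into $\mathcal F$. Every edge of the multigraph lies in $O(1)$ members of $\mathcal F$, and the load is $\tO(d^{1-\eps})$.

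Let $H=\sum\epsilon_Q\binom Q2$ be good. Select $1-\epsilon_Q$ of the two copies of each $Q$. This leaves $n+1$ edges of $D_e$ uncovered if $e\in H$, and $n$ otherwise. Set one of them aside if $e\in H$, and cover the rest, along with $D'_e$ and $C_e$, by a perfect matching. Thus a subfamily $\mathcal F_H\subset\mathcal F$ covers every edge of the multigraph exactly once, except for one copy of each $e\in H$.

Now apply Lemma \ref{greedy} three times, with $\theta$ constant, each time avoiding $Z$ and the orbits already used.
\begin{enumerate}
\item For each edge $g$ of the multigraph, choose a block $Q_g$ on $g$. Put $\bar g=\binom{Q_g}2-g$.
\item For each $Q\in\mathcal F$, choose a cube on $Q$, adding the blocks $Q_g$ for the edges $g$ of $Q$ to its root graph. Let $Q'_g$ be the odd block of this cube containing $g$. Then $Q_g\cap Q'_g=g$.
\item For each $Q\in\mathcal F$ and each edge $g$ of $Q$, choose a hinge on $Q_g,Q'_g$.
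\end{enumerate}
Let $B$ consist of all the new edges from these three rounds.

Fix $Q\in\mathcal F$, and consider the new edges of its cube and its hinges. They decompose into blocks: attach each $\binom{Q'_g}2-g$ to its hinge, and use the other odd blocks of the cube. They also decompose after the graphs $\bar g$, for $g$ in $Q$, are added: attach each $\bar g$ to its hinge, and use the even blocks other than $Q$. Make the second choice exactly when $Q\in\mathcal F_H$. What remains of $B\cup H$ is, for each $e\in H$, the edge $e$ and one graph $\bar g$ with $g$ a copy of $e$. These form the block $Q_g$.
\end{proof}

\section{Linear spaces with a prescribed lattice}\label{sec:existence}

We recall a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. Fix $k\ge2$ and $0<\delta<1$, put $\xi=\delta/(50k^2)$, and let $\Delta$ be large. Let $\mathcal H$ be a $k$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\xi^2})$ edges. Take at most $\exp(\Delta^{\xi^2})$ nonnegative weight functions $\omega$ on its edges, each satisfying $\omega(\mathcal H)\ge\Delta^{1+\delta}\max\omega$. Then some matching $\mathcal M$ has $\omega(\mathcal M)=(1\pm\Delta^{-\xi})\,\omega(\mathcal H)/\Delta$ for all these $\omega$.

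\begin{lem}\label{nibble}
There is $\eta=\eta(m)\in(0,1)$ with the following property. Let $G$ be an invariant proper graph whose missing pairs, other than those of the form $x\,\iota(x)$, have load at most $d/\log d$. Then $G$ contains an invariant family of edge-disjoint blocks whose uncovered edges have load at most $d^{1-\eta}$.
\end{lem}

\begin{proof}
Put $D=d^{m-2}/((m-2)!\,N)$, which is at least a constant times $d$. The number of $k$-tuples of points with a given sum is $(d^k-m^k)/N$, plus $m^k$ if that sum is zero. Hence each pair $e=xy$ lies in $(1+o(1))D$ blocks, and two distinct pairs lie in $O(D/d)$ common blocks.

Let $z,z'$ be two further points of a random block on $e$. Up to $o(1)$ in total variation, $z$ is uniform on $P$. To the same accuracy, $zz'$ is uniform on all pairs if $m\ge5$, and on the pairs with sum $-f(x)-f(y)$ if $m=4$. So, for $e\in G$, all but a proportion $o(1)$ of these blocks lie in $G$, with one exception. If $m=4$ and $e$ has sum zero, a proportion $1/u+o(1)$ is lost because $z'=\iota z$.

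For a block $Q$ in $G$, put $w_0(Q)=\frac u{(u-1)D}$ if $m=4$ and $Q$ contains a pair with sum zero, and $w_0(Q)=1/D$ otherwise. The blocks on any $e\in G$ then have total weight $1+o(1)$. Indeed, if $e$ has nonzero sum, we have changed a proportion $O(1/N)$ of the weights by a factor $1+O(1/u)$, and $uN=d-m$.

We correct $w_0$ to an exact fractional decomposition. On invariant functions $\phi\colon G\to\RR$, with the supremum norm, define
\[
\mathsf T\phi(e)=\sum_{Q\supset e}w_0(Q)\sum_{e'\subset Q}\phi(e').
\]
Let $\mathsf E\phi$ be the mean of $\phi$, let $\phi_x$ be its mean on the edges at $x$, and let $\mathsf V\phi(xy)=\phi_x+\phi_y-2\mathsf E\phi$. If $m=4$, let $\mathsf S\phi(e)$ be the mean of $\phi-\mathsf E\phi$ on the edges with the same sum as $e$. By invariance, this is also the mean on the edges with the opposite sum. If $m\ge5$, let $\mathsf S=0$. The preceding estimates give
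\[
\mathsf T=I+(m-2)\mathsf V+\mathsf S+\left(\tbinom m2-1\right)\mathsf E+o(1)
\]
in operator norm.

A random edge of $G$ at a given point has an almost uniform other endpoint and an almost uniform sum. If $m=4$, a random edge with a given sum has almost uniform endpoints. Hence, up to $o(1)$, the bounded operators $\mathsf V,\mathsf S,\mathsf E$ are idempotents whose pairwise products vanish. So $\mathsf T$ has the approximate inverse
\[
I-\tfrac{m-2}{m-1}\mathsf V-\tfrac12\mathsf S-\left(1-\tbinom m2^{-1}\right)\mathsf E,
\]
and therefore a bounded inverse. Since $\mathsf T1=\binom m2+o(1)$, the solution of $\mathsf T\phi=1$ is $\phi=\binom m2^{-1}+o(1)$. The invariant weights $w(Q)=w_0(Q)\sum_{e\subset Q}\phi(e)$ lie between $0$ and $2/D$, and they sum to exactly $1$ on every edge.

Keep each orbit of blocks independently with probability $Dw(Q)/2$. Form the hypergraph whose vertices are the orbits of edges of $G$ and whose edges are the kept orbits. It is $\binom m2$-uniform because $G$ is proper. By Chernoff's inequality, we may assume that all degrees are $(1\pm d^{-1/3})D/2$. The codegrees are $O(D/d)$.

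Apply the theorem above with $\delta=1/m$ and $\Delta=(1+d^{-1/3})D/2$. As weight functions, take the number of edges that an orbit of blocks covers at a given point and, if $m=4$, the number that it covers with sum $\pm c$. These functions are bounded, and their totals are at least a constant times $dD$, which is much larger than $\Delta^{1+\delta}$. The matching leaves uncovered a proportion $O(d^{-\xi})$ of each of these sets of edges. So $\eta=\xi/2$ works.
\end{proof}

\begin{thm}\label{existence}
Let $m\ge4$. There is $d_0(m)$ such that, for every admissible $d\ge d_0(m)$ and every divisor $N$ of $r-1$ coprime to $m!$, some equipointed linear space with $d$ points and line size $m$ satisfies
\[
\ZZ^P/\langle L\rangle\cong\ZZ/m\times\ZZ/N.
\]
\end{thm}

\begin{proof}
We decompose $\binom P2$ into blocks that generate $U$. Fix $\eps>0$ with $6\eps\binom m2<\eta$.

\emph{Step 1: the pairs $x\,\iota(x)$.} If $m\ge5$, let $G_0$ be empty. If $m=4$, then $d\equiv0,1\pmod4$, so the number of orbits of size two is even. We pair these orbits into blocks $\{x,\iota x,y,\iota y\}$, and let $G_0$ be the union of their complete graphs. Let $G_1$ be $G_0$ without the edges $x\,\iota(x)$. We can arrange that $G_1$ has load $O(\sqrt d)$. Pair greedily, avoiding the sums $\pm c$ that already occur $u\sqrt d$ times in $G_1$. This excludes $O(\sqrt d)$ partners at each step, and the last $O(\sqrt d)$ orbits may be paired arbitrarily. Note that $\binom d2-6\lfloor d/4\rfloor$, the number of remaining edges, is divisible by $4$.

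\emph{Step 2: a reserve.} Form $X$ by keeping each orbit of edges outside $G_0$ independently with probability $d^{-3\eps}$. With high probability, $X$ has load $O(d^{1-3\eps})$.

For a pair $e$, let $p_e(X)$ be the probability that a random block on $e$ is valid and has all new edges in $X$. The expectation of $p_e(X)$ is at least $2\theta$, where $\theta$ is a constant multiple of $d^{-3\eps\binom m2}$. Each orbit affects $p_e(X)$ by $O(1/d)$, and these effects sum to $O(1)$. By McDiarmid's inequality, $p_e(X)<\theta$ has probability at most $\exp(-c\theta^2d)$ for some constant $c>0$. So we may fix $X$ with the stated load and with $p_e(X)\ge\theta$ for all $e$.

\emph{Step 3: generators.} The lattice $U$ is generated by $P_\infty$ and the forms
\[
x_a-2x_{a+1}+x_{a+2},\qquad x_N-x_0,\qquad y-x_0\quad(y\in P_\infty).
\]
Indeed, modulo these forms, $x_0$ and $x_1-x_0$ generate $\ZZ^P$ and are killed by $m$ and $N$, respectively. Their supports have load $O(1)$. By Lemmas \ref{linear} and \ref{spread}, $U$ is generated by a family of blocks of load $\tO(1)$. Use Lemma \ref{greedy} to put a grid on each of them, avoiding $X\cup G_1$. The new blocks of the grids, together with their images under $\iota$, are edge-disjoint and generate $U$. Their union $G_2$ has load $O(d^{1-3\eps})$.

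\emph{Step 4: completion.} Take $B$ from Proposition \ref{absorber} with $Z=X\cup G_1\cup G_2$. The empty graph is good, so $B$ decomposes into blocks, and hence so does $\iota B$. Apply Lemma \ref{nibble} to
\[
G=\tbinom P2-G_0-G_2-B^*-X.
\]
Choose one edge from each uncovered orbit. Since $d^{1-\eta}\le\theta^2d/\log d$, Lemma \ref{greedy} with $Y=X$ gives blocks on these edges. Together with their images, they cover the rest of $G$ edge-disjointly, and all their other edges lie in $X$.

Let $H$ be the unused part of $X$. It is invariant. It is divisible by Lemma \ref{basic}, since it is obtained from $\binom P2$ by removing blocks. If $m=4$, the blocks outside $G_0$ were removed in pairs, so $4$ divides $|H|$ by Step 1. Thus $H$ is good, and $B\cup H$ decomposes into blocks. If $m=4$, we also decompose $\iota B$.

All the lines are blocks, and those in $G_2$ generate $U$. Finally, $v\mapsto(|v|,f(v))$ identifies $\ZZ^P/U$ with $\ZZ/m\times\ZZ/N$.
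\end{proof}

\section{The Strong Lefschetz Property}\label{sec:lefschetz}

We first express the SLP by ranks, for an arbitrary linear space. The argument builds on the proofs in \cite[Section 4]{CMNZ}. Since $A$ is monomial, we may take $\ell$ to be the sum of the variables \cite[Remark 4.3]{CMNZ}. We also use that $K[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$ has the SLP when $\Char K=0$ or $\Char K>k$ \cite[Lemma 4.4]{CMNZ}. Let $M_j$ be the inclusion matrix with rows indexed by the collinear $j$-sets and columns by the points.

\begin{prop}\label{criterion}
Let $n$ and $m\ge3$ be the smallest and largest sizes of a line. Then $A$ has the SLP if and only if the following all hold:
\begin{enumerate}
\item $\Char K=0$ or $\Char K>m$;
\item $m\le5$ or $n\ge m-1$;
\item $M_j$ has maximal rank over $K$ for $2\le j\le m$.
\end{enumerate}
\end{prop}

\begin{proof}
The collinear $j$-sets form a basis of $A_j$, and $\ell^j$ is $j!$ times their sum. So the maps from $A_0$ have maximal rank exactly when (i) holds. Assume (i). The map $A_1\to A_j$ has matrix $(j-1)!\,M_j$, which gives (iii).

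For $2\le i<j$, the map $A_i\to A_j$ is a direct sum over the lines. A line of size $k$ contributes a map of maximal rank from dimension $\binom ki$ to dimension $\binom kj$. It fails to be injective exactly when $i\le k<i+j$, and fails to be surjective exactly when $k>i+j$. So the direct sum fails to have maximal rank exactly when two line sizes satisfy $i\le k<i+j<k'$. As $i+j\ge5$, this forces $m\ge6$ and $n\le m-2$. Conversely, under these two inequalities it happens for $(i,j)=(2,m-3)$.
\end{proof}

\subsection{Equipointed linear spaces}

Here $\#L\ge d$ by Fisher's inequality, and injectivity of $A_1\to A_m$ implies that of every $A_1\to A_j$ with $j\le m$. So, under condition (i), the SLP holds if and only if the incidence matrix $M=M_m$ has rank $d$ over $K$. Let $\Sigma(P,L)$ be the set of primes $p>m$ such that $A$ fails the SLP in characteristic $p$.

We can now prove the main theorem. Parts (i) and (ii) follow from \cite{CMNZ,Ha,DHV}; the new statement is (iii).

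\begin{thm}\label{main}
Consider equipointed linear spaces with $d$ points and line size $m\ge3$, and let $r=\frac{d-1}{m-1}$.
\begin{enumerate}
\item The SLP holds in characteristic zero and fails in characteristics $2\le p\le m$. Every prime in $\Sigma(P,L)$ divides $r-1$.
\item If $m=3$, then $\Sigma(P,L)$ is empty.
\item If $m\ge4$ and $d\ge d_0(m)$ is admissible, then every set $\Sigma$ of primes $p>m$ dividing $r-1$ equals $\Sigma(P,L)$ for some such linear space.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $g\colon P\to K$ satisfy $Mg=0$. Summing over the lines through $x$ gives $(r-1)g(x)+\sum_yg(y)=0$. If $r-1\ne0$ in $K$, then $g$ is constant. If also $m\ne0$ in $K$, then $g=0$. Now apply Proposition \ref{criterion}.

(ii) By \cite{DHV}, the incidence matrix of a Steiner triple system on $d>3$ points has rank $d$ modulo every prime $p\ge5$.

(iii) Apply Theorem \ref{existence} with $N=\prod_{p\in\Sigma}p$. For a prime $p>m$, the rank of $M$ modulo $p$ is $d-1$ if $p\mid N$, and $d$ otherwise.
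\end{proof}

\begin{cor}
Let $m\ge4$.
\begin{enumerate}
\item Let $d\ge d_0(m)$ be admissible. All equipointed linear spaces with parameters $d,m$ have the SLP in characteristic $p$ if and only if $p=0$, or $p>m$ and $p\nmid r-1$.
\item For every prime $p$, infinitely many equipointed linear spaces with line size $m$ fail the SLP in characteristic $p$.
\item For infinitely many $d$, the number $r-1$ is prime and some equipointed linear space with parameters $d,m$ fails the SLP in characteristic $r-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. The number $d=(m-1)r+1$ is admissible whenever $r>1$ and $m\mid r(r-1)$. For (ii), let $r-1$ be a large multiple of $mp$. For (iii), let $r-1$ be a large prime congruent to $-1$ modulo $m$, using Dirichlet's theorem.
\end{proof}

The case $p=r-1$ is already visible in a small, highly symmetric Steiner system. We claim no novelty for the system itself.

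\begin{example}
Let $P$ consist of a point $\infty$ and the $24$ classes $\pm v$ of nonzero vectors in $\mathbb F_7^2$. The lines are the eight sets $\{\infty,\pm v,\pm2v,\pm3v\}$ and the sets
\[
\{\pm v,\ \pm w,\ \pm(2v+3w),\ \pm(3v-2w)\},\qquad\det(v,w)=1.
\]
In a set of the second kind, each of the determinants $\pm1,\pm2,\pm3$ occurs. By the action of $\mathrm{SL}_2(\mathbb F_7)$, these sets therefore cover all $252$ independent pairs. The substitutions $(v,w)\mapsto(w,-v)$ and $(v,w)\mapsto(2v+3w,3v-2w)$ preserve such a set and generate a group of order $8$. So there are at most $336/8=42$ of them, and each pair is covered exactly once.

We have $d=25$, $m=4$ and $r=8$. The function given by $g(\infty)=0$ and $g(\pm(a,b))=a^2$ sums to zero on every line, because $1+2^2+3^2=14$. Hence $A$ fails the SLP in characteristic $7$.
\end{example}

\subsection{Nonequipointed linear spaces}

Let $n<m$, and assume $\Char K=0$ or $\Char K>m$. Conjecture 4.11 of \cite{CMNZ} predicts that the SLP holds in exactly three cases: $m\le4$; $m=5$ and each point is on a line of size at least $4$; or $m\ge6$ is even and $n=m-1$. Proposition \ref{criterion} shows that both directions fail, even in characteristic zero.

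\begin{example}
Take the rows and columns of a $3\times3$ array as lines, and let all remaining pairs be lines of size two. Then $m=3$, but $M_3$ is a $6\times9$ matrix of rank $5$. So the SLP fails in every characteristic.
\end{example}

\begin{example}
Delete a point from a projective plane of order $8$, so that $n=8$ and $m=9$, and let $\Char K=0$. The rows of $M_9$ are independent, since the incidence matrix of the plane is invertible. For $j\le8$, a vector in the kernel of $M_j$ is constant, hence zero, on each line of size $9$. These lines cover all the points, so $M_j$ is injective. Thus the SLP holds although $m$ is odd.
\end{example}

\begin{rem}
We have not computed $d_0(m)$. Some lower bound on $d$ is needed in Theorem \ref{main}(iii), since a linear space need not exist for small admissible $d$; there is no projective plane of order $6$, for instance. Which sets $\Sigma$ occur below the threshold is not decided here.
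\end{rem}

\end{document}
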